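\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
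\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Series of toric Fano fibrations with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Ambro arranged in finitely many series the germs of toric Fano fibrations of given dimension and with minimal log discrepancy at least $t$, provided that the boundary is torus invariant and its coefficients lie in a DCC set. We drop each of these two assumptions in turn. For invariant boundaries with any real coefficients, the classification holds up to an arbitrarily small but unavoidable error, with an explicit bound of optimal order. For DCC coefficients, it holds exactly for all boundaries, invariant or not. We deduce Shokurov's conjecture on bounded $t$-lc complements for germs of toric fibrations in both situations.
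\end{abstract}

\maketitle

\section{Introduction}

Toric singularities of given dimension and with minimal log discrepancy at least $t>0$ do not form a bounded family, as the surfaces $A_n$ show. Using a theorem of Lawrence~\cite{Law91}, Borisov~\cite{Bor99} proved that the $\Q$-factorial ones can be arranged in finitely many series. Ambro~\cite{Amb22} interpreted a series as a projection of lattices, and extended the result in this form to germs of toric fibrations with boundary. The boundary has to be torus invariant, with coefficients in a fixed DCC set. This paper determines what remains true when either condition is dropped.

The ground field $\Bbbk$ is algebraically closed of characteristic zero. A {\em germ} is a proper toric morphism with connected fibers $f\colon X\to Y\ni P$, where $Y$ is affine of positive dimension and $P$ is its invariant point. Let $d=\dim X$. Let $\sigma\subset N_\R$ be the support of the fan of $X$, let $e_i\in N$ be the primitive generators of its rays, $E_i$ the corresponding divisors, and $S=\Conv(0,e_i;i)$. As in~\cite{Amb22}, a boundary $B$ on $X$ has {\em property $(C_t)$} if over a neighborhood of $P$ there is $B^+\ge B$ with $K+B^+\sim_\R0$ and $\mld_{f^{-1}P}(X,B^+)\ge t$.

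A {\em projection} is a surjective homomorphism of lattices $\Phi\colon N\to N'$. If $N'$ has rank $r$, the {\em degree} of $\Phi$ is the positive integer $r!\vol_{N'}\Phi(S)$. In each degree there are finitely many configurations $(N',\{\Phi(e_i)\})$ up to isomorphism~\cite[Theorem 2]{LZ91}. For an invariant boundary $B=\sum_i(1-a_i)E_i$, set
\begin{equation}\label{ainv}
a_\Phi(B)=\inf\Big\{\sum_ix_ia_i;\ x_i\ge0,\ \sum_ix_i\Phi(e_i)\in N'\cap\Int\Phi(\sigma)\Big\}
\end{equation}
and $a(B)=a_{\id}(B)$. Then $(C_t)$ means $a(B)\ge t$. If $U$ is the polar set of the moment polytope of $-K-B$, then $a_\Phi(B)\ge t$ means $N'\cap\Int(t\Phi(U))=\emptyset$. For fixed $d,t$ and DCC coefficients, \cite[Theorem 1.1]{Amb22} says that $(C_t)$ holds if and only if $a_\Phi(B)\ge t$ for some $\Phi$ such that $t\Phi(U)$ has bounded size. The bound is not effective, and $\Phi$ depends on $B$ and $t$. We first show that one projection serves for all coefficients and all $t$.

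\begin{thm}\label{main1}
Let $\epsilon\colon[1,\infty)\to(0,1)$ be a non-increasing function. Set $Q_0=1$ and $Q_{r+1}=d2^dQ_r^2/\epsilon(Q_r)$. Every germ of dimension $d$ has a projection $\Phi$ of degree at most $Q_d$ such that
$$
a(B)-\epsilon(\deg\Phi)\le a_\Phi(B)\le a(B)
$$
for all invariant boundaries $B$.
\end{thm}

Since $\epsilon$ may decrease arbitrarily fast, this implies Ambro's theorem (Remark~\ref{old}). For constant $\epsilon$ the bound is $(d2^d/\epsilon)^{2^d-1}$, and the exponent $2^d-1$ is optimal for every $d\ge2$ (Example~\ref{sharp}). The error term is needed: the exact statement fails, for suitable $t$, for {\em every} set of coefficients which is not DCC (Example~\ref{nodcc}).

Now let $B$ be any boundary. From the suitably normalized equations of its non-invariant components, delete the monomials which do not factor through $\Phi$. This gives a divisor $B'$ on a toric germ whose rays are spanned by the $\Phi(e_i)$, and the definition of $a_\Phi(B)$ extends so that $a_\Phi(B)\ge t$ expresses property $(C_t)$ for $B'$ (Definition~\ref{agen} and Remark~\ref{geom}). The non-invariant components are not assumed to be general in any sense.

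\begin{thm}\label{main2}
Given $d\ge1$, $t>0$ and a DCC set $\cB\subset[0,1]$, there is a number $Q$ with the following property. Every germ of dimension $d$ has a projection $\Phi$ of degree at most $Q$ such that, for every boundary $B$ with coefficients in $\cB$, invariant or not, the two conditions below are equivalent:
\begin{itemize}
\item[a)] $B$ has property $(C_t)$.
\item[b)] $a_\Phi(B)\ge t$.
\end{itemize}
\end{thm}

The application is to Shokurov's conjecture on bounded $t$-lc complements (\cite[Conjecture 5]{Sho20}, \cite[Conjecture 1.1]{CH21}). A {\em $(t,n)$-complement} of $B$ is a divisor $B^+$ such that, over a neighborhood of $P$,
$$
n(K+B^+)\sim0,\quad nB^+\ge n\lfloor B\rfloor+\lfloor(n+1)\{B\}\rfloor,\quad \mld_{f^{-1}P}(X,B^+)\ge t.
$$

\begin{thm}\label{main3}
Let $f\colon X\to Y$ be a toric fibration with $\dim X=d$ and $\dim Y>0$, and let $P\in Y$ be any closed point. Let $B$ be a boundary on $X$ with property $(C_t)$ over $P$, where $t>0$. Let $n_0\ge1$ be an integer.
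\begin{itemize}
\item[a)] If the coefficients of $B$ lie in a DCC set $\cB$, then $B$ has a $(t,n)$-complement $B^+$, where $n$ is a multiple of $n_0$ depending only on $d,t,n_0,\cB$. If the closure of $\cB$ is contained in $\Q$, we may take $B^+\ge B$.
\item[b)] If $B$ has arbitrary real coefficients and at most $s$ non-invariant components, then $B$ has a $(t,n)$-complement for some multiple $n$ of $n_0$ which is bounded in terms of $d,t,n_0,s$.
\end{itemize}
\end{thm}

Invariant boundaries with hyperstandard coefficients are treated in~\cite[Theorem 1.2.a)]{Amb22}, and the case $s=0$ of b) is the problem left aside there. Chen and Han~\cite{CH21} proved the analogue of a) for surfaces. Toric fibrations with arbitrary coefficients were studied by B.~Chen~\cite[Section 8]{Che24} and Ambro~\cite{Amb25}, with regard to hyperplane sections and klt complements. Bounded klt complements on general Fano type fibrations, for finitely many rational coefficients, are the subject of the preprint~\cite{OAI26}. In contrast with a klt complement, a $(t,n)$-complement must keep the exact bound $t$.

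Our results have the following limits. The bounds in Theorems~\ref{main2} and~\ref{main3} are not effective. We only consider log discrepancies over $P$. We do not treat boundaries which have both non-DCC coefficients and an unbounded number of non-invariant components. For unrestricted boundaries, Shokurov's theorem on lc complements already needs an extra klt assumption~\cite[Theorem 3]{Sho20}.

The paper is organized as follows. Section 2 constructs the projections. As in~\cite{NZ11,Amb22}, we follow Kannan and Lov\'asz~\cite{KL88} in projecting along shortest vectors, but no Pikhurko-type theorem is needed. Section 3 controls the non-toric valuations, by a version over $\Bbbk[[z]]$ of the boundedness statement proposed by Musta\c t\u a and Nakamura~\cite{MN18} (see~\cite{Kaw23} for smooth threefolds). We prove it in full. The use of contact loci and of the semicontinuity of their dimension comes from~\cite{EMY03,ELM04}. Theorems~\ref{main1} and~\ref{main2} are proved in Section 4, and Theorem~\ref{main3} in Section 5. Section 6 records the consequences for singularities.

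\section{Geometry of numbers}

\subsection{Preliminary}

Let $N$ be a lattice of rank $d$ with dual $M$, and let $(e_i)$ be any finite family in $N$ which spans $N_\R$. Set $S=\Conv(0,e_i;i)$ and $\sigma=\R_{\ge0}S$. The barycenter $o$ of $S$ is a rational interior point. It is classical that
\begin{equation}\label{bary}
\max_S\psi\le(d+1)\psi(o)\quad\text{for every affine function $\psi\ge0$ on $S$.}
\end{equation}
For $\square\subset M_\R$ write $h_\square(v)=\inf\langle\square,v\rangle$, with $h_\emptyset=+\infty$. For a projection $\Phi\colon N\to N'$ write $S'=\Phi(S)$ and $\sigma'=\Phi(\sigma)$, and view the dual $M'$ of $N'$ inside $M$. The zero projection has degree $1$. Kernels are taken in $N_\R$.

\begin{defn}
Let $\delta>0$. A projection $\Phi$ is {\em $\delta$-fine} if there is $u\in\delta S$ such that $u+\Ker\Phi\subset\delta S+(N\cap\Ker\Phi)$.
\end{defn}

This property persists when $\delta$ increases. The identity is $\delta$-fine for all $\delta$.

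\subsection{Existence of fine projections}

\begin{lem}\label{flag}
There are projections $\Phi_0,\ldots,\Phi_d=\id$, with $\Phi_r$ of rank $r$ and degree $V_r$, such that $\Phi_r$ is $(2^dV_r/V_{r+1})$-fine for $r<d$.
\end{lem}

\begin{proof}
Suppose $\Phi_r\colon N\to N_r$ is defined and $r\ge1$. Give $N_{r,\R}$ the norm with unit ball $\Phi_r(S-S)$, and let $b_r\in N_r$ be a shortest non-zero vector, of norm $\tau_r$. Set $N_{r-1}=N_r/\Z b_r$.

The chords of $\Phi_{r+1}(S)$ parallel to $b_{r+1}$ have lattice length at most $1/\tau_{r+1}$, so $\tau_{r+1}\le(r+1)V_r/V_{r+1}$. The vector $b_r$ has a real lift of norm $\tau_r$, hence a lift in $N_{r+1}$ of norm at most $\tau_r+\tau_{r+1}/2$. Thus $\tau_{r+1}\le2\tau_r$, and
$$
\delta:=\sum_{s>r}\tau_s\le2^{d-r}(r+1)V_r/V_{r+1}\le2^dV_r/V_{r+1}.
$$
The set $\tau_sS$ contains a segment $[x_s,x_s+\beta_s]$ with $\Phi_s(\beta_s)=b_s$. We have
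$$
\Ker\Phi_{s-1}=[0,1]\beta_s+(N\cap\Ker\Phi_{s-1})+\Ker\Phi_s.
$$
By iteration, $\Ker\Phi_r=\sum_{s>r}[0,1]\beta_s+(N\cap\Ker\Phi_r)$. Take $u=\sum_{s>r}x_s$.
\end{proof}

\begin{cor}\label{reg}
\begin{itemize}
\item[a)] Let $\delta\colon[1,\infty)\to(0,1]$ be non-increasing. Set $Q_0=1$ and $Q_{r+1}=2^dQ_r/\delta(Q_r)$. Then there is a $\delta(\deg\Phi)$-fine projection $\Phi$ with $\deg\Phi\le Q_d$.
\item[b)] Every sequence of data $(N,(e_i))$ of rank $d$ has a subsequence which admits $\delta_k$-fine projections of bounded degree, with $\delta_k\to0$.
\end{itemize}
\end{cor}

\begin{proof}
For a), take the least $r$ such that $\Phi_r$ is $\delta(V_r)$-fine. Then $V_{s+1}<2^dV_s/\delta(V_s)$ for $s<r$, so $V_r\le Q_r\le Q_d$. For b), we may suppose that each $V_r$ is either bounded or tends to infinity. Take the largest $r$ for which it is bounded.
\end{proof}

\subsection{Lifting lattice points}

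\begin{lem}\label{lift}
Let $\Phi$ be $\delta$-fine of degree $V$, and let $V\delta<\theta\le1$. Let $R\ge0$ and $v\in RS$, and suppose $v'=\Phi(v)\in N'\cap\Int\sigma'$. Then there is $e\in N\cap\Int\sigma$ with $\Phi(e)=v'$ such that:
\begin{itemize}
\item[a)] $e\in(1-\theta)v+\theta(R+1)S$.
\item[b)] If $\alpha\in M\setminus M'$ and $\alpha\ge-L$ on $S$, then
$$
\langle\alpha,e\rangle\ge\frac1{d+1}\Big(\frac\theta{V\delta}-1\Big)-(R+2)L.
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $u$ be as in the definition, and set $\eta=\theta/V-\delta\in(0,1)$. Then $u_1=\frac V\theta(u+\eta o)$ lies in $S$. We claim that
$$
w':=v'-\tfrac1V\Phi(u_1)\in(R+1-\tfrac1V)S'.
$$
Let $m\ge-h$ be a facet inequality of $S'$, with $m\in M'$ primitive and $h\in\Z_{\ge0}$. The height of a lattice pyramid is at most its normalized volume, so $m\le V-h$ on $S'$. If $h=0$, then $\langle m,v'\rangle\ge1$, hence $\langle m,w'\rangle\ge0$. If $h\ge1$, then $\langle m,w'\rangle\ge-Rh-1+h/V\ge-(R+1-\frac1V)h$. This proves the claim.

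Lift $w'$ to $w\in(R+1-\frac1V)S$ and set $x=(1-\theta)v+\theta w+\eta o\in\Int\sigma$. Then $\Phi(x+u)=v'$. If $e_0\in N$ lies over $v'$, then $e_0-x\in u+\Ker\Phi$. By fineness, $x+\delta S$ contains a lattice point $e$ over $v'$. It satisfies a), and also $e\in\eta o+(R+1)S$.

Let $\alpha$ be as in b). It does not vanish on $\Ker\Phi$, so $\langle\alpha,\delta S\rangle+\Z=\R$. Hence $\max_S(\alpha+L)\ge1/\delta$, and \eqref{bary} gives $\langle\alpha,o\rangle\ge\frac1{(d+1)\delta}-L$. This implies b).
\end{proof}

\section{Contact loci}

\subsection{Preliminary}

Let $\cO=\Bbbk[[z]]$. A {\em cylinder} in $\cO^d$ is the preimage of a constructible subset of some $(\cO/z^l)^d=\bA^{dl}$. Codimension, irreducibility and density refer to that subset, and $\codim\emptyset=+\infty$. The same terms apply to arcs on smooth varieties. We use Chevalley's theorem on the semicontinuity of fiber dimension in this form:

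\begin{itemize}
\item[(SC)] Let $Z\subset\bA^1\times\bA^{dl}$ be closed and let $\lambda\mapsto y_\lambda$ be a morphism $\bA^1\to\bA^{dl}$. Suppose that for $\lambda\ne0$ the point $y_\lambda$ lies on a component of $Z_\lambda$ of codimension at most $\kappa$. Then $\codim Z_0\le\kappa$.
\end{itemize}

A {\em perturbation} of finitely many real numbers is a $\Q$-linear map $x\mapsto\tilde x$, from the $\Q$-span of these numbers and $1$ to $\R$, such that $\tilde1=1$. It is {\em small} if it moves the given numbers little. A sufficiently small perturbation preserves the signs ($+$, $0$ or $-$) of any prescribed finite set of elements of the span.

For ideals $\fa_1,\ldots,\fa_r\subset\cO[y_1,\ldots,y_d]$ and $p\in\Z_{\ge0}^r$, set $|p|=\max_jp_j$ and
$$
\Cont(p)=\{y\in\cO^d;\ \ord\fa_j(y)\ge p_j\ \forall j\}.
$$
For $c\in\R^r_{\ge0}$ and $\beta\in\R$, call $p$ a {\em $(c,\beta)$-witness} if $\codim\Cont(p)<c\cdot p-\beta$.

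\begin{thm}\label{wit}
Fix $d\ge0$ and $c\in\R_{\ge0}^r$. There is a constant $C$ such that the following holds for all sufficiently small perturbations $\tilde c$ of $c$. For any $\beta\ge0$, any ideals $\fa_1,\ldots,\fa_r$ which have a $(\tilde c,\beta)$-witness have one with $|p|\le C(1+\beta)$.
\end{thm}

\subsection{Ideals in a bounded family}

Let $\cZ$ be a smooth affine $\cO$-scheme with irreducible special fiber. Let $\cZ\to\bA^d_\cO$ be an open embedding on generic fibers, with Jacobian equal to $z^\kappa$ times a unit. We call the image of $\cZ(\cO)$ in $\cO^d$ a {\em cell}. By the change of variables lemma~\cite[Lemma 9.2]{Loo02}, a cell is a cylinder, and for large $l$ the non-empty fibers of $\cZ(\cO/z^l)\to(\cO/z^l)^d$ have dimension $\kappa$. So a cell is irreducible of codimension $\kappa$.

Let $d\ge1$, let $\cP$ be an affine variety, and let $\fA_1,\ldots,\fA_r$ be non-zero ideals on $\cP\times\bA^d$. An arc $F\in\cP(\cO)$ specializes them to ideals $\fa_j^F\subset\cO[y]$. Apply weak toroidalization~\cite[Theorem 1.1]{ADK13} to the blow-up of $\prod_j\fA_j$, viewed over $\cP$. We obtain projective birational morphisms $\cY\to\cP\times\bA^d$ and $\cQ\to\cP$ from smooth varieties, simple normal crossings divisors $\partial\cY$ and $\partial\cQ$, and a compatible toroidal morphism $\cY\to\cQ$, such that:
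\begin{itemize}
\item $\cY^\circ=\cY\setminus\partial\cY$ embeds as an open subset of $\cP\times\bA^d$.
\item $\fA_j\cO_\cY=\cO_\cY(-\sum_Gp_{G,j}G)$, where $G$ runs over the components of $\partial\cY$.
\end{itemize}
A dominant toroidal morphism is log smooth in characteristic zero. That is, the pullback of $\Omega_\cQ(\log)$ is a subbundle of $\Omega_\cY(\log)$. The form $dy_1\wedge\cdots\wedge dy_d$ is a section of the determinant of the quotient bundle, without zeros on $\cY^\circ$. Let $\sum_G\kappa_GG$ be its divisor. The {\em contact vector} of an arc $\gamma$ of $\cY$ is $u=(\ord_\gamma G)_G$. Set $\kappa(u)=\sum_Gu_G\kappa_G$ and $p(u)=\sum_Gu_Gp_G$.

\begin{lem}\label{cells}
\begin{itemize}
\item[a)] Let $\gamma\in\cY(\cO)$ have finite contact vector $u$ and image $(F,y)$. Then $y$ lies in a cell of codimension $\kappa(u)$ on which the $\fa^F_j$ have orders $p(u)$.
\item[b)] There is a dense open set $\cP^\circ\subset\cP$ such that, if the generic point of $F$ maps into $\cP^\circ$, then every irreducible component of a locus $\Cont(p)$ of the $\fa_j^F$ contains one of these cells as a dense subset.
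\end{itemize}
\end{lem}

\begin{proof}
a) Cover $\cY$ by finitely many affine charts with \'etale coordinates which include equations $x_G$ of the $G$ meeting the chart. We may suppose that each chart maps into a similar chart of $\cQ$. Extend the scalars of a chart containing $\gamma$ to $\cO$, and adjoin invertible variables $x'_G$ subject to $x_G=z^{u_G}x'_G$. The result is a smooth $\cO$-scheme. Its sections are the arcs of the chart with contact vector $u$, and its sheaf of differentials is the pullback of $\Omega_\cY(\log)$. Do the same on $\cQ$ for the image of $\gamma$. By log smoothness, the induced morphism between the two $\cO$-schemes is smooth. Let $\cZ$ be its fiber over the image of $\gamma$. The generic fiber of $\cZ$ is open in $\bA^d_{\Bbbk((z))}$, and the Jacobian is $z^{\kappa(u)}$ times a unit. Each component of the special fiber of $\cZ$ defines a cell as required, and one of these cells contains $y$.

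b) Choose $\cP^\circ$ inside the image of $\cY^\circ$, and such that $\cQ\to\cP$ is an isomorphism over it. The ideal of the complement of $\cY^\circ$ in $\cP\times\bA^d$ specializes to a non-zero ideal of $\cO[y]$. Its order is finite and constant on a dense subcylinder of the given component $Z$. For $y$ in this subcylinder, $(F,y)$ lifts to $\cY$ with bounded contact vector, and all these lifts lie over the same arc of $\cQ$. So finitely many cells from a) cover the subcylinder, and one of them meets $Z$ in a dense set. This cell is irreducible and contained in $\Cont(p)$, hence in $Z$.
\end{proof}

\begin{lem}\label{family}
Suppose the $\fA_j$ are non-zero on every fiber over $\cP$. Then Theorem~\ref{wit} holds for the ideals $\fa_j^F$, $F\in\cP(\cO)$, with constants which depend on the family.
\end{lem}

\begin{proof}
By Noetherian induction, we may suppose that the generic point of $F$ maps into $\cP^\circ$. Set $\omega_G=\tilde c\cdot p_G-\kappa_G$. For small perturbations, the $|\omega_G|$ are bounded and the positive $\omega_G$ are at least a fixed $\omega>0$.

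If there is a witness, Lemma~\ref{cells}.b) gives an arc $\gamma$ over $F$ whose contact vector satisfies $\sum_Gu_G\omega_G>\beta$. Let $H=\lfloor(\beta+\sum_G|\omega_G|)/\omega\rfloor+1$. Define $u'_G=\min(u_G,H)$ if $\omega_G>0$, and $u'_G=\min(u_G,1)$ otherwise. Then
$$
\sum_Gu'_G\omega_G>\beta .
$$
Indeed, either $u'_G=H$ for some $G$ with $\omega_G>0$, or no term of the sum has decreased.

Deform $\gamma$ in formal coordinates at its center, by adding $\lambda z^{u'_G}$ to $x_G(\gamma)$ whenever $u'_G<u_G$. This defines a $\Bbbk[\lambda][[z]]$-point $\gamma_\lambda$ of $\cY$, with contact vector $u'$ for $\lambda\ne0$. Let $(F_\lambda,y_\lambda)$ be its image, and let $Z_\lambda$ be the locus $\Cont(p(u'))$ of the ideals $\fa_j^{F_\lambda}$. By Lemma~\ref{cells}.a) and (SC), $\codim Z_0\le\kappa(u')$. Thus $p(u')$ is a witness for $F_0=F$, and $|p(u')|\le C(1+\beta)$.
\end{proof}

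\subsection{Arbitrary ideals}

\begin{proof}[Proof of Theorem~\ref{wit}]
We use induction on $d$. If $d=0$, a witness which is minimal for the product order has $p_j=0$ when $c_j=0$, and $\tilde c\cdot p\le\beta+\max_j\tilde c_j$. This gives the bound.

Let $d\ge1$, let $C'$ be the constant for $d-1$, and fix a positive integer $D\ge2C'$. Choose a witness $p$ with $|p|$ least, and a component $Z$ of $\Cont(p)$ of least codimension. Then $Z$ contains a dense cell. To see this, discard the zero ideals and apply Lemma~\ref{cells}.b) to the spectrum $\cP$ of the subalgebra of $\cO$ generated by the coefficients of some generators of the $\fa_j$. Let $\cZ$ be the scheme which defines the cell.

After a translation, the cell contains $0$. Let $w_i$ be the least order of $y_i$ on it. A function on $\cZ$ which vanishes at all points of the special fiber is divisible by $z$. So $y_i/z^{w_i}$ is regular on $\cZ$, and it is non-constant on the special fiber. It is therefore smooth at a general point of that fiber. By Hensel's lemma, the projection $y_i\colon Z\to z^{w_i}\cO$ is dominant. There are two cases.

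1) Suppose $w_i\le|p|/D$ for some $i$. For general $\eta\in z^{w_i}\cO$, the fiber of $Z$ over $\eta$ has codimension $\codim Z-w_i$ in $\cO^{d-1}$. So $p$ is a $(\tilde c,\beta+w_i)$-witness for the ideals $\fa_j|_{y_i=\eta}$. By induction they have such a witness $p'$ with $|p'|\le C'(1+\beta+w_i)$. Some $p'$ occurs for a dense set of $\eta$. By constructibility of fiber dimension,
$$
\codim\Cont(p')<w_i+\tilde c\cdot p'-(\beta+w_i).
$$
Thus $p'$ is a $(\tilde c,\beta)$-witness for the $\fa_j$. Hence $|p|\le|p'|\le C'(1+\beta)+|p|/2$, that is $|p|\le2C'(1+\beta)$.

2) Suppose $w_i>|p|/D$ for all $i$. Then each $y_i^D$ has order at least $|p|$ on $Z$, so $p$ is a witness for the ideals $\fa_j+(y_1^D,\ldots,y_d^D)$. Since $\cO$ is principal, each of them is generated by the $y_i^D$ and by $D^d$ polynomials of degree less than $D$ in each variable. They thus belong to a family depending only on $d,r,D$. By Lemma~\ref{family}, they have a witness $p'$ with $|p'|\le C(1+\beta)$. Smaller ideals have larger contact loci, so $p'$ is also a witness for the $\fa_j$.
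\end{proof}

\section{Germs of toric fibrations}

\subsection{Invariant boundaries}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Corollary~\ref{reg}.a) to $\delta(V)=\epsilon(V)/(dV)$. Let $r$ be the rank of $\Phi$ and $V$ its degree. We may suppose $r<d$. The inequality $a_\Phi(B)\le a(B)$ holds because $\Phi(\Int\sigma)=\Int\sigma'$.

In \eqref{ainv}, it suffices to consider those $x$ for which the $\Phi(e_i)$ with $x_i>0$ are linearly independent, since a linear program has a basic optimal solution. Subtracting integers from the positive $x_i$, we may also suppose that they lie in $(0,1]$. Then $v=\sum_ix_ie_i\in rS$. As $0\le a_i\le1$, Lemma~\ref{lift}.a) gives $a(B)\le\sum_ix_ia_i+\theta(r+1)$. Let $\theta$ decrease to $V\delta(V)=\epsilon(V)/d$.
\end{proof}

\begin{rem}\label{old}
Fix $t$, and let the $a_i$ lie in an ACC set containing $0$. In degree at most $V$, the $x_i$ in this proof lie in a finite set. So the numbers $a_\Phi(B)$ satisfy ACC, and avoid an interval $[t-\epsilon(V),t)$. For this function $\epsilon$, Theorem~\ref{main1} shows that $a(B)\ge t$ implies $a_\Phi(B)\ge t$. The last inequality survives if we replace by $0$ all $a_i<\epsilon(V)/d$. Dividing $N'$ by the span of the corresponding $\Phi(e_i)$, as in the proof of~\cite[Theorem 3.7]{Amb22}, makes the image of $U$ compact and bounded. We recover~\cite[Theorem 1.1]{Amb22}.
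\end{rem}

\begin{exmp}\label{nodcc}
Suppose $\cB$ is not DCC. Choose $1-a_k\in\cB$ with $a_k$ strictly increasing to $a$, and set $t=a/2$. Let $X=Y$ be given by $e_1=(2,1)$ and $e_2=(1,L)$, with $L\ge3$, and let $B=(1-a_k)(E_1+E_2)$. Then $tU=\frac a{2a_k}S$. If $k$ is large with respect to $L$, the only line $x_1\in\Z$ which meets $\Int(tU)$ is $x_1=1$, and it does so near $(1,\frac12)$. So $(C_t)$ holds. If $m\in M$ defined a projection with $a_m(B)\ge t$, we would have $|\langle m,e_i\rangle|\le1$ for $i=1,2$, which forces $m=0$. So $a_\Phi(B)\ge t$ only if $\Phi$ is an isomorphism, of degree $2L-1$. Hence Theorem~\ref{main2} and~\cite[Theorem 1.1]{Amb22} fail for $\cB$.
\end{exmp}

\begin{exmp}\label{sharp}
We adapt the Sylvester-type simplices of~\cite{LZ91,Amb16}. Let $d\ge2$, let $q\ge6$ be an integer, and set $u_1=q$, $u_{i+1}=u_i(u_i+1)$. Thus $\frac1{1+u_i}=\frac1{u_i}-\frac1{u_{i+1}}$. In $\Z^{d-1}$, with standard basis $\varepsilon_i$, let $w_0=-(q,\ldots,q)$ and $w_i=w_0+(1+u_i)\varepsilon_i$. The simplex $\frac1q\Conv(w_0,\ldots,w_{d-1})$ is given by
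$$
x_i\ge-1,\qquad\psi(x):=\frac q{u_d}-\sum_i\frac{qx_i}{1+u_i}\ge0,
$$
and $\psi$ is the barycentric coordinate at $w_0/q$. Its only interior lattice point is $0$.

Let $Y$ be given by the cone spanned by $(w_1,0),\ldots,(w_{d-1},0),(w_0,1)$, and $X$ by the star subdivision at $(w_0,u_d-1)$. These $d+1$ vectors are primitive. They are the vertices of a simplex $S_1\subset S$ of normalized volume $(u_d-2)\prod_{i<d}(1+u_i)\ge q^{2^d-1}$. The fiber of $\frac1qS$ over $0\in\R^{d-1}$ lies in $[0,1]$, so $a(0)\ge\frac1q$.

We claim that $N+\R b$ meets $\Int(\frac1{2q}S_1)$ for every $0\ne b\in N$. This is clear if $b_1=\cdots=b_{d-1}=0$. Otherwise let $i$ be the first index with $b_i\ne0$. The image of $N+\R b$ in $\R^{d-1}$ contains a point $x$ with $x_j=0$ for $j<i$, $-\frac12<x_i<-\frac13$, and $|x_j|<\frac12$ for $j>i$. Then
$$
\psi(2x)\ge\frac q{1+u_i}\Big(\frac23-\frac1{u_i}\Big)\ge\frac q{2(1+u_{d-1})}.
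$$
The fiber of $\frac1{2q}S_1$ over $x$ has length $\psi(2x)\frac{u_d-2}{2q}>1$, which proves the claim.

So for $\epsilon=\frac1{2q}$, a projection with $a_\Phi(0)\ge a(0)-\epsilon$ is an isomorphism, of degree at least $(2\epsilon)^{-(2^d-1)}$.
\end{exmp}

\subsection{Arbitrary boundaries}

Let $(N,(e_i))$ be as in Section 2, and let $T$ be the torus of $N$. A {\em Laurent vector} is a non-zero finite sum $\sum_{\alpha\in M}\gamma_\alpha\chi^\alpha$ with coefficients in some $\Bbbk^r$. It is {\em scalar} if $r=1$. Its order at a point of $T(\Bbbk((z)))$ is the least order of its coordinates. For a finite family $g=(g_j)$ of Laurent vectors, let $A_j\subset M$ be the set of exponents of $g_j$, and set $\nu_{ji}=-h_{A_j}(e_i)$. For $v\in N$, integers $p=(p_j)$ and positive weights $c=(c_j)$, define
\begin{align*}
\varphi_g(v,p)&=\codim\{y\in T(\cO);\ \ord g_j(z^vy)\ge p_j\ \forall j\},\\
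\mu(g,c)&=\inf\{\varphi_g(v,p)-c\cdot p;\ v\in N\cap\Int\sigma,\ p\},\\
b_i(g,c)&=1-\sum_jc_j\nu_{ji}.
\end{align*}
The $j$-th condition is void if $p_j\le h_{A_j}(v)$. We call $(g,c)$ a {\em system} if all $b_i(g,c)\ge0$. Given a projection $\Phi$, the {\em truncation} $g'_j$ is the sum of the terms of $g_j$ with exponents in $M'$. We compute $\varphi_{g'}$ and $\mu(g',c)$ for $(N',(\Phi(e_i)))$.

On a germ, let $\Sigma=\sum_iE_i=-K$. A system defines the effective divisor
$$
B(g,c)=\Sigma+\sum_jc_j\dv(\bar g_j),
$$
where $\bar g_j$ is a general linear combination of the coordinates of $g_j$. Its coefficient at $E_i$ is $b_i(g,c)$, and $K+B(g,c)\sim_\R0$. As usual, $\mld_{f^{-1}P}=-\infty$ for a pair which is not lc near $f^{-1}P$.

\begin{lem}\label{formula}
If $c_j\le1$ whenever $g_j$ is not scalar, then $\mld_{f^{-1}P}(X,B(g,c))=\mu(g,c)$.
\end{lem}

\begin{proof}
Let $X_1\to X$ be a toric resolution. The arcs of $X_1$ which are centered over $P$ and meet the torus form the sets $z^vT(\cO)$, $v\in N\cap\Int\sigma$. The codimension of such a set is its order along $X_1\setminus T$. Take a log resolution of $X_1\setminus T$, of the fiber over $P$, and of the fractional ideals generated by the $g_j$. Let $G$ run over the components of the resulting normal crossings divisor, and set $a_G=a_G(X,\Sigma)-\sum_jc_j\ord_Gg_j$, where $a_G(X,\Sigma)$ is the log discrepancy.

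By~\cite[Theorem 2.1]{ELM04}, the arcs with contact vector $u$ form a cylinder of codimension $\sum_Gu_Ga_G(X_1,0)$, if there are any. Inside the set $z^vT(\cO)$ which contains it, this cylinder has codimension $\sum_Gu_Ga_G(X,\Sigma)$. Hence $\mu(g,c)=\inf\sum_Gu_Ga_G$, taken over those $u$ for which the $G$ with $u_G>0$ have a common point and one of them lies over $P$. This is $-\infty$ if $a_G<0$ for some $G$ which meets the fiber over $P$. Otherwise it is the least $a_G$ with $G$ over $P$. By Bertini's theorem, the moving parts of the $\dv(\bar g_j)$ are smooth and keep the normal crossings. Their coefficients are at most $1$, so the same description applies to $\mld_{f^{-1}P}(X,B(g,c))$.
\end{proof}

Let $\square=\{m;\langle m,e_i\rangle+a_i\ge0\ \forall i\}$ be non-empty, with $a_i\in\R$. The function $h_\square$ is concave, and linear on the cones of a rational fan with support $\sigma$. Such functions form a rational polyhedral cone. So $h_\square=\sum_l\lambda_lh_{R_l}$ on $\sigma$, with finite sets $R_l\subset M$ and $\lambda_l\in(0,1]$. We fix one such decomposition for each $\square$, with rational $\lambda_l$ if $\square$ is rational. To {\em adjoin $\square$} to $(g,c)$ means to add the vectors $(\chi^\alpha)_{\alpha\in R_l}$ with weights $\lambda_l$. This adds $h_\square(e_i)$ to $b_i(g,c)$, and changes $\mu(g,c)$ into $\inf\{\varphi_g(v,p)-c\cdot p-h_\square(v)\}$.

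Let now $B=\sum_ib_iE_i+\sum_jc_jD_j$ be a boundary on a germ, where the $D_j$ are its non-invariant components. Choose an equation $g_j\in\Bbbk[M]$ of $D_j\cap T$. Dividing by a monomial, we normalize it so that
$$
0\in A_j,\qquad h_{A_j}(o)=0 .
$$
Our results hold for any such choice. We have $\nu_{ji}\ge0$ and
$$
K+B=\sum_jc_j\dv(g_j)-\sum_ia_iE_i,\qquad a_i:=1-b_i-\sum_jc_j\nu_{ji}.
$$
Let $\square$ be the polyhedron defined by these $a_i$.

\begin{defn}\label{agen}
For a projection $\Phi$, let $\square'=\square\cap M'_\R$ and
$$
a_\Phi(B)=\inf\{\varphi_{g'}(v',p)-c\cdot p-h_{\square'}(v');\ v'\in N'\cap\Int\sigma',\ p\}.
$$
This is $-\infty$ if $\square'=\emptyset$. Set $a(B)=a_{\id}(B)$.
\end{defn}

For invariant $B$ this agrees with \eqref{ainv}, by linear programming duality.

\begin{lem}\label{crit}
\begin{itemize}
\item[a)] For $t>0$, $B$ has property $(C_t)$ if and only if $a(B)\ge t$.
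\item[b)] If $a_\Phi(B)>0$ for some $\Phi$, then $b_i+\sum_jc_j\nu_{ji}\le d+1$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
a) If $a(B)\ge t$, adjoin $\square$ to $(g,c)$. The divisor of the resulting system is at least $B$, and Lemma~\ref{formula} gives $(C_t)$.

Conversely, let $B^+$ be as in $(C_t)$. Over a neighborhood of $P$ we may write
$$
B^+=\Sigma+\sum_jc_j\dv(g_j)+\sum_sr_s\dv(\psi_s),
$$
where the $\psi_s$ are monomials or pairwise non-associated irreducible Laurent polynomials. We may suppose all $r_s>0$. For monomials this is clear. If the closure of $\{\psi_s=0\}$ meets $f^{-1}P$, it follows from $B^+\ge B$. Otherwise $\psi_s$ divides in $\Bbbk[M]$ a regular function on $Y$ which does not vanish at $P$. Support functions of Newton polytopes are concave and additive, so that of $\psi_s$ is linear on $\sigma$. Then $\dv(\psi_s)$ is the divisor of a monomial near $f^{-1}P$.

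Let $R_s$ be the set of exponents of $\psi_s$, and $R=\sum_sr_sR_s$. Comparing the coefficients of $B^+$ and $B$ at $E_i$ gives $R\subset\square$. Apply Lemma~\ref{formula} to $B^+$, choosing $p_s=h_{R_s}(v)$. We get $t\le\varphi_g(v,p)-c\cdot p-h_R(v)\le\varphi_g(v,p)-c\cdot p-h_\square(v)$.

b) Take $p=0$, and for $v'$ a lattice multiple of $\Phi(o)$. We find $m\in\square$ with $\langle m,o\rangle\le0$. As $1+\langle m,e_i\rangle\ge1-a_i\ge0$, inequality \eqref{bary} applies to $1+m$ and gives $1-a_i\le d+1$.
\end{proof}

\begin{rem}\label{geom}
If $a_\Phi(B)>0$, then $\sigma'\ne N'_\R$, and $a_i\ge0$ whenever $\Phi(e_i)=0$. Assume these two conditions. A fan with support $\sigma'$, whose rays are spanned by the non-zero $\Phi(e_i)$, defines a germ $X'\to Y'$. Define $B'$ by $K_{X'}+B'=\sum_jc_j\dv(g'_j)-\sum_\rho a'_\rho E'_\rho$, where $\rho$ runs over the rays and $a'_\rho=\min\{a_i/q;\ \Phi(e_i)=qe'_\rho,\ q\ge1\}$. The proof of Lemma~\ref{crit}.a) shows that $a_\Phi(B)\ge t$ if and only if $B'$ has property $(C_t)$.
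\end{rem}

\subsection{Systems of bounded type}

Let $\cC\subset\R_{>0}$ be finite and $L\ge1$. A system has {\em type $(\cC,L)$} if all $c_j\in\cC$, if $\sum_j|\nu_{ji}|\le L$ for every $i$, and if at most $L$ of the $g_j$ have zero constant term. We bound neither the number of the $e_i$ nor that of the $g_j$. For a given type, the $b_i(g,c)$ lie in a finite set.

To use Section 3, we pass from $T$ to an affine space. Let $v\in N$, and suppose $(e_i)_{i\in I}$ spans $N_\R$. Then
\begin{equation}\label{Fj}
F_j(y)=g_j\Big(z^v\prod_{i\in I}y_i^{e_i}\Big)\prod_{i\in I}y_i^{\nu_{ji}}
\end{equation}
is polynomial in $y=(y_i)_{i\in I}$. The homomorphism $\Gm^I\to T$ is smooth and surjective. So for $\ell\in\Z_{\ge0}^I$ we have
\begin{multline}\label{chart}
\codim\Big\{y\in\cO^I;\ \ord y_i=\ell_i,\ \ord F_j(y)\ge p_j+\sum_i\ell_i\nu_{ji}\Big\}\\
=\sum_i\ell_i+\varphi_g\Big(v+\sum_i\ell_ie_i,p\Big).
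\end{multline}

\begin{lem}\label{bdd}
Fix $d$, $t>0$ and a type $(\cC,L)$. There is a constant $C$ such that the following holds for all sufficiently small perturbations of $\cC\cup\{t\}$, and all systems of this type in rank at most $d$.
\begin{itemize}
\item[a)] If $\mu(g,\tilde c)<\tilde t$, then $\varphi_g(v,p)-\tilde c\cdot p<\tilde t$ for some $p$ with $\sum_j|p_j|\le C$ and some $v=\sum_{i\in I}x_ie_i\in N$, where $(e_i)_{i\in I}$ spans $N_\R$, $x_i\in\Q_{>0}$ and $\sum_ix_i\le C$.
\item[b)] If $\mu(g,c)\ge t$, then $\mu(g,\tilde c)\ge\tilde t$.
\end{itemize}
\end{lem}

\begin{proof}
a) The numbers $\tilde b_i=b_i(g,\tilde c)$ are non-negative. Suppose $\varphi_g(v_1,p)-\tilde c\cdot p<\tilde t$ with $v_1\in N\cap\Int\sigma$. Subtract from $v_1$ a small multiple of the sum of $d$ spanning vectors $e_i$, and use Carath\'eodory's theorem. We get $v_1=\sum_{i\in I}(\xi_i+\ell_i)e_i$, where $(e_i)_{i\in I}$ spans, $|I|\le2d$, $\xi_i\in\Q\cap(0,1]$ and $\ell_i\in\Z_{\ge0}$.

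Suppose $g_j$ has non-zero constant term and $\nu_{ji}=0$ for all $i\in I$. Then $g_j$ has order $0$ on $z^wT(\cO)$ for every positive combination $w\in N$ of $(e_i)_{i\in I}$. We set $p_j=0$ and ignore such $j$. At most $(2d+1)L$ indices remain.

Form \eqref{Fj} with $v=\sum_i\xi_ie_i\in N$, and set $s_j=\sum_{i\in I}|\nu_{ji}|$. The coordinates of $z^{s_j}F_j$ generate an ideal of $\cO[y]$. Consider these ideals with weights $\tilde c_j$, together with the ideals $(y_i)$ with weights $\tilde b_i$. For $q_j=p_j+s_j+\sum_i\ell_i\nu_{ji}$ we have
$$
\sum_i\ell_i-\tilde b\cdot\ell-\tilde c\cdot q=-\tilde c\cdot p-\tilde c\cdot s.
$$
We may suppose $q\ge0$. By \eqref{chart}, $(\ell,q)$ is a witness for the bounded number $\beta=\tilde c\cdot s-\tilde t$. There are finitely many possibilities for the unperturbed weights, so Theorem~\ref{wit} gives a bounded witness $(\ell',q')$. If $\beta<0$, we simply take $(0,0)$.

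Increase $\ell'$ to the generic orders of the $y_i$ on a component of $\Cont(\ell',q')$ of least codimension. It remains a witness because $\tilde b\ge0$. It remains bounded because $\sum_i\ell'_i$ is at most that codimension. Reading \eqref{chart} backwards gives a), with $x=\xi+\ell'$.

b) Suppose not, and take $(v,p)$ from a). The integer $\varphi_g(v,p)$ is bounded, so $\varphi_g(v,p)-c\cdot p-t\ge0$ lies in a finite set. A small perturbation preserves its sign, a contradiction.
\end{proof}

\begin{lem}\label{transfer}
Fix $d$, $t>0$, $V$ and a type $(\cC,L)$. There is $\delta>0$ such that, for a system of this type in rank $d$ and a $\delta$-fine projection of degree at most $V$, $\mu(g',c)\ge t$ implies $\mu(g,c)\ge t$.
\end{lem}

\begin{proof}
Suppose $\mu(g,c)<t$, and take $v,p,I,x$ from Lemma~\ref{bdd}.a). All exponents are at least $-L$ on $S$. If $\delta$ is small, Lemma~\ref{lift} with $\theta=1$ gives $e\in N$ with $\Phi(e)=\Phi(v)$ and $\langle\alpha,e\rangle\ge p_j$ for all $j$ and all $\alpha\in A_j\setminus M'$. Write $g_j=\sum_\alpha\gamma_{j\alpha}\chi^\alpha$, and set
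$$
g_{j,\lambda}=\sum_{\langle\alpha,v\rangle<p_j}\lambda^{\langle\alpha,e-v\rangle}\gamma_{j\alpha}\chi^\alpha .
$$
The exponent of $\lambda$ is zero if $\alpha\in M'$, and positive otherwise. Define $F_{j,\lambda}$ from $g_{j,\lambda}$ by \eqref{Fj}, keeping the same $\nu_{ji}$, and let
$$
Z_\lambda=\{y\in\cO^I;\ \ord F_{j,\lambda}(y)\ge p_j\ \forall j\}.
$$
Terms with $\langle\alpha,v\rangle\ge p_j$ would not affect these conditions. So $Z_1$ and $Z_0$ are also the loci defined in the same way by $g$ and by $g'$. By \eqref{chart} with $\ell=0$, $\codim Z_1\le\varphi_g(v,p)$.

Write $y_i=\sum_ly_{il}z^l$, and give $y_{il}$ the positive weight $x_i+l$. The coefficient of $z^l$ in $F_{j,\lambda}$ is homogeneous of weight $l+\sum_ix_i\nu_{ji}$. So every component of $Z_\lambda$ contains $y=0$. For $\lambda\ne0$, a lift of $\lambda^{e-v}\in T$ to $\Gm^I$ identifies $Z_\lambda$ with $Z_1$. By (SC), $\codim Z_0\le\varphi_g(v,p)$.

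Let $\ell_i$ be the generic order of $y_i$ on a component of $Z_0$ of least codimension. Set $v'=\Phi(v+\sum_i\ell_ie_i)\in N'\cap\Int\sigma'$ and $p'_j=p_j-\sum_i\ell_i\nu_{ji}$. As in \eqref{chart}, $\sum_i\ell_i+\varphi_{g'}(v',p')\le\varphi_g(v,p)$. Therefore
$$
\varphi_{g'}(v',p')-c\cdot p'\le\varphi_g(v,p)-c\cdot p-\sum_i\ell_ib_i(g,c)<t.\qedhere
$$
\end{proof}

\subsection{Reduction of a sequence of germs}

We need a standard device for DCC sets (cf.~\cite{HLS19}).

\begin{lem}\label{round}
Let $\cB\subset[0,1]$ be a closed DCC set containing $0$ and $1$. Let $r\ge1$, and let $\Gamma\subset\R$ and $\cB_0\subset\cB$ be finite. There is a non-decreasing map $\rho\colon\cB\to\cB$ with finite image, which fixes $\cB_0$ and satisfies $\rho(x)\ge x$, such that for $x_1,\ldots,x_r\in\cB$ and $\gamma\in\Gamma$,
$$
\textstyle\sum_sx_s\le\gamma\ \Longrightarrow\ \sum_s\rho(x_s)\le\gamma.
$$
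\end{lem}

\begin{proof}
Each element of the compact set $\{x\in\cB^r;\sum_sx_s\le\gamma\}$ lies below a maximal one for the product order. The maximal elements form an antichain in a product of well-ordered sets, so they are finite in number. Let $\cB_1$ consist of their coordinates for all $\gamma\in\Gamma$, together with $\cB_0$ and $1$. Set $\rho(x)=\min\{y\in\cB_1;y\ge x\}$.
\end{proof}

From now on DCC sets are closed and contain $0$ and $1$, which is no restriction. In a sequence indexed by $k$, we often omit $k$ from the notation.

\begin{thm}\label{limit}
Consider a sequence of germs of dimension $d$, with boundaries $B=\sum_ib_iE_i+\sum_jc_jD_j$ and $\delta_k$-fine projections $\Phi$ of bounded degree, where $\delta_k\to0$. Suppose
$$
\liminf\max(a(B),a_\Phi(B))\ge t>0,
$$
and assume one of the following:
\begin{itemize}
\item[i)] The coefficients lie in a fixed DCC set $\cB$.
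\item[ii)] The number of the $D_j$ is bounded, and the $c_j$ are bounded away from zero.
\end{itemize}
Then, along a subsequence, there are systems $(\hat g,\hat c)$ of one fixed type with $\mu(\hat g,\hat c)\ge t$. They are obtained by giving the equations $g_j$ new weights $\hat c_j\le1$ and adjoining a polyhedron, and they satisfy, uniformly in $i$ and $j$,
$$
\hat c_j\ge c_j-o(1),\qquad b_i(\hat g,\hat c)\ge b_i-o(1).
$$
In case i) these inequalities hold without error terms, and $a_\Phi(B)\ge t$. Moreover, in case i) the weights lie in a countable set which depends only on $d$ and $\cB$, and is rational if $\cB\subset\Q$.
\end{thm}

\begin{proof}
We pass to subsequences without further notice.

{\em Step 1: the limit data.} By Lemma~\ref{crit}.b), $-d\le a_i\le1$ and $\sum_j\nu_{ji}\le L$ for a fixed integer $L$. We may suppose that $N'=\Z^r$ and $W=\{\Phi(e_i)\}$ do not depend on $k$. For $w\in W$, choose $i(w)$ with $\Phi(e_{i(w)})=w$ and $a_{i(w)}$ least. We may suppose $a_{i(w)}\to\alpha_w$.

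In case ii), let $J_0$ be the set of all $j$. In case i), let $J_0$ be the set of $j$ such that $g'_j$ has an exponent which is negative on some $w\in W$. For such $j$ and $w$ we have $\nu_{j,i(w)}\ge1$, so $|J_0|\le L|W|$. For $j\notin J_0$, the order of $g'_j(z^{v'}y)$ is $0$ whenever $v'\in\Int\sigma'$. So in computing $a_\Phi(B)$ and similar infima we may take $p_j=0$ for $j\notin J_0$. We may suppose that $J_0$ does not depend on $k$, and that $c_j\to\hat c_j$ for $j\in J_0$.

In case i), we may suppose that $a_{i(w)}$ is non-increasing in $k$, and that $c_j$ is non-decreasing for $j\in J_0$. Take $\rho$ from Lemma~\ref{round}, for $L+1$ summands, $\Gamma=\{1-\alpha_w\}$ and $\cB_0=\{\hat c_j;j\in J_0\}$. For large $k$ we have $\rho(c_j)=\hat c_j$ on $J_0$, and we define $\hat c_j=\rho(c_j)$ for all $j$. Then
\begin{equation}\label{key}
b_i+\sum_j\hat c_j\nu_{ji}\le1-\alpha_{\Phi(e_i)}\quad\forall i.
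\end{equation}
In case ii), \eqref{key} holds up to $o(1)$.

{\em Step 2: the limit inequalities.} Fix $p\in\Z^{J_0}$, extended by zero, and $x\in\R_{\ge0}^W$ such that $v'=\sum_wx_ww\in N'\cap\Int\sigma'$. We claim that
\begin{equation}\label{lim}
\liminf_k\varphi_{g'}(v',p)-\hat c\cdot p+\sum_wx_w\alpha_w\ge t.
\end{equation}
Since $-h_{\square'}(v')\le\sum_wx_wa_{i(w)}$, we have
$$
a_\Phi(B)\le\varphi_{g'}(v',p)-c\cdot p+\sum_wx_wa_{i(w)}.
$$
It suffices to prove the same bound for $a(B)$, up to $o(1)$. Apply Lemma~\ref{lift} to $v=\sum_wx_we_{i(w)}$, with $\theta=\sqrt{\delta_k}$. The function $-h_\square$ is sublinear and at most $a_i\le1$ at $e_i$. So part a) gives $-h_\square(e)\le\sum_wx_wa_{i(w)}+o(1)$. By part b), for large $k$ every term of $g_j-g'_j$ has order at least $p_j$ on $z^eT(\cO)$. Hence $\varphi_g(e,p)=\varphi_{g'}(v',p)$, and the claim follows.

Let $\square_\infty=\{m\in M'_\R;\langle m,w\rangle+\alpha_w\ge0\ \forall w\in W\}$. For fixed $v'$ and very negative $p$, we have $\varphi_{g'}(v',p)=0$ for all $k$. So \eqref{lim} bounds $\sum_wx_w\alpha_w$ from below on the set of $x$ which represent $v'$. By linear programming duality, $\square_\infty$ is non-empty and the minimum is $-h_{\square_\infty}(v')$. Thus
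\begin{equation}\label{lim2}
\liminf_k\varphi_{g'}(v',p)-\hat c\cdot p-h_{\square_\infty}(v')\ge t .
\end{equation}

{\em Step 3: the systems.} Adjoin $\square_\infty$ to $(g,\hat c)$, using its decomposition in $M'$, and call the result $(\hat g,\hat c)$. Since $h_{\square_\infty}(w)\ge-\alpha_w$, the bounds on $b_i(\hat g,\hat c)$ follow from \eqref{key}. These numbers lie in a finite set, so they are non-negative for large $k$. Thus $(\hat g,\hat c)$ is a system of fixed type. So is its truncation, because the $g'_j$ keep their constant terms and have fewer exponents.

Suppose $\mu(\hat g',\hat c)<t$ for infinitely many $k$. By Lemma~\ref{bdd}.a), we have $\varphi_{g'}(v',p)-\hat c\cdot p-h_{\square_\infty}(v')<t$ with $(v',p)$ in a finite set. We may suppose that $v'$, $p$ and the integer $\varphi_{g'}(v',p)$ are constant, and this contradicts \eqref{lim2}. So $\mu(\hat g',\hat c)\ge t$ for large $k$. Lemma~\ref{transfer} now gives $\mu(\hat g,\hat c)\ge t$.

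{\em Step 4: case i).} Let $A'_j=A_j\cap M'$. By \eqref{key}, $\square'\supset\square_\infty+\sum_j(\hat c_j-c_j)A'_j$. In Definition~\ref{agen} it suffices to take $p_j\ge h_{A'_j}(v')$, and then
$$
-c\cdot p-h_{\square'}(v')\ge-\hat c\cdot p-h_{\square_\infty}(v').
$$
Hence $a_\Phi(B)\ge\mu(\hat g',\hat c)\ge t$. Finally, $\hat c_j\in\cB$, and $1-\alpha_w$ is a finite sum of elements of $\cB$. As $\cB$ is countable, there are countably many possibilities for $\square_\infty$, all rational if $\cB\subset\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We claim that for each $V$ there is $\delta(V)>0$ such that a) and b) are equivalent for all $\delta(V)$-fine projections of degree at most $V$. Otherwise we find a sequence as in Theorem~\ref{limit}.i), in which exactly one of a) and b) holds for each $k$. But the theorem and Lemma~\ref{formula} show that both hold along a subsequence. We may take $\delta\le1$ non-increasing, and we conclude by Corollary~\ref{reg}.a).
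\end{proof}

\section{Complements of bounded index}

The passage from real to rational weights is the usual Diophantine approximation~\cite{HLS19,Sho20}, made uniform by Lemma~\ref{bdd}.b).

\begin{lem}\label{dio}
Fix $d$, $t>0$, $n_0$ and a type $(\cC,L)$ with $\cC\subset(0,1]$. There are $\eta>0$ and a multiple $n$ of $n_0$ with the following property. Let $B=\sum_ib_iE_i+\sum_jc_jD_j$ be a boundary on a germ of dimension $d$. Let $(\hat g,\hat c)$ be a system of type $(\cC,L)$ which includes equations of the $D_j$, and suppose
$$
\mu(\hat g,\hat c)\ge t,\qquad\hat c_j\ge c_j-\eta,\qquad b_i(\hat g,\hat c)\ge b_i-\eta.
$$
Then $B$ has a $(t,n)$-complement. If $\cC\subset\Q$, then $B(\hat g,\hat c)$ is one.
\end{lem}

\begin{proof}
Let $\Xi$ be the finite set formed by $\cC$, $t$, $1$, $1/n_0$ and the possible values of $b_i(\hat g,\hat c)$. Let $\xi=(\xi_1,\ldots,\xi_r)$ be a basis of the group generated by $\Xi$. The positive multiples of $\xi$ are dense in a closed subgroup of $(\R/\Z)^r$. Choose $n\ge1$ such that $n\xi$ is close to $0$ there. Let $n\tilde\xi_l$ be the integer nearest to $n\xi_l$, and extend linearly. For $x\in\Xi$ we have $n\tilde x\in\Z$, and $|n\tilde x-nx|$ is as small as we wish. In particular $\tilde1=1$, so this is a small perturbation, and $n_0$ divides $n$. If $\tilde t<t$, replace $n\xi$ by a multiple very close to $-n\xi$. So we may suppose $\tilde t\ge t$.

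Let $B^+$ be the divisor of the system $\hat g$ with the perturbed weights. Then $n(K+B^+)\sim0$, and $\mld_{f^{-1}P}(X,B^+)\ge t$ by Lemmas~\ref{bdd}.b) and~\ref{formula}. Rational weights are not changed.

Let $y$ be the coefficient of $B$ at some $E_i$ or $D_j$. There is $x\in\Xi$ such that $y\le x+\eta$ and the coefficient of $B^+$ is at least $\tilde x$. If $x\ge1$, then $\tilde x\ge1$. If $x<1$, we may suppose $|n\tilde x-nx|<1-x$, so that $(n+1)x<n\tilde x+1$. For $\eta$ small, we get $y<1$ and $\lfloor(n+1)y\rfloor\le n\tilde x$. So $B^+$ is a $(t,n)$-complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Over the smallest invariant open neighborhood of $P$, the morphism $f$ is the product of a torus $\Gm^e$ with a toric fibration whose base is affine and has an invariant point. Embed $\Gm^e$ in $\bA^e$, and translate the image of $P$ to the origin. Invariant divisors remain invariant. So we may suppose that $X\to Y\ni P$ is a germ.

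a) Exhaust the countable set of weights in Theorem~\ref{limit} by finite sets $\cC_1\subset\cC_2\subset\cdots$. We claim that for some $k$, every $B$ under consideration admits a system of type $(\cC_k,k)$ which satisfies the assumptions of Lemma~\ref{dio} with $\eta=0$. Otherwise, choose a counterexample for each $k$. By Corollary~\ref{reg}.b) and Theorem~\ref{limit}, infinitely many of them admit such systems of one fixed type, which is absurd. Now apply Lemma~\ref{dio} to the type $(\cC_k,k)$. If the closure of $\cB$ is rational, so is $\cC_k$, and the complement is $B(\hat g,\hat c)\ge B$.

b) Suppose that the $k$-th member of some sequence has no $(t,n)$-complement for any multiple $n\le k$ of $n_0$. We may suppose that the number of non-invariant components is constant and that their coefficients converge. Delete the components whose coefficient tends to $0$. This preserves $(C_t)$. For fixed $n$ and large $k$, it does not change the notion of $(t,n)$-complement. By Corollary~\ref{reg}.b), Theorem~\ref{limit}.ii) and Lemma~\ref{dio}, there is a multiple $n$ of $n_0$ such that infinitely many members have a $(t,n)$-complement, a contradiction.
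\end{proof}

\section{Germs of toric singularities}

Let $f$ be the identity and suppose $K+B$ is $\R$-Cartier. Then $(C_t)$ says that $\mld_P(X,B)\ge t$. For invariant boundaries, the following is due to Ambro (see~\cite[Section 5]{Amb22}).

\begin{cor}
Fix $d$ and a DCC set $\cB$. Let $P$ be a closed point of a toric variety $X$ of dimension $d$. Let $B$ be any boundary with coefficients in $\cB$ such that $(X,B)$ is lc near $P$.
\begin{itemize}
\item[1)] The numbers $\mld_P(X,B)$ satisfy ACC.
\item[2)] Suppose that the closure of $\cB$ is rational and $\mld_P(X,B)=t>0$. Then $n(K+B)$ is Cartier at $P$, for some $n$ depending only on $d,t,\cB$.
\end{itemize}
\end{cor}

\begin{proof}
As above, we may suppose that $P$ is invariant.

1) Suppose a sequence of these numbers increases strictly to $t$. It is bounded by $a(0)\le d$, so $t$ is finite. By Corollary~\ref{reg}.b) and Theorem~\ref{limit}.i), some member has property $(C_t)$, a contradiction.

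2) Take $B^+\ge B$ from Theorem~\ref{main3}.a). The effective $\R$-Cartier divisor $B^+-B$ has order zero at a valuation which computes $\mld_P(X,B)$. So $B^+=B$ near $P$.
\end{proof}

\end{document}
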